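\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cmin}{\mathcal{C}_{\rm min}}
\newcommand{\Tk}{\mathrm{Tk}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Hull obstructions and wheels]{Hull obstructions and a characterization of wheels in neural codes}
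\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a combinatorial obstruction to convexity of neural codes that is strictly stronger than wheels and local obstructions together. We also find a necessary and sufficient combinatorial condition for a wheel, which solves a problem of Ruys de Perez, Matusevich, and Shiu and settles their conjecture on rims. We then classify the convex minimal codes with four maximal codewords, on any number of neurons. Finally, we determine for exactly which numbers of neurons and maximal codewords convexity is characterized by wheels and local obstructions. In particular, Jeffs's conjecture on four maximal codewords fails already on six neurons.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{neural code} is a family $\C$ of subsets of $[n]=\{1,\dots,n\}$. It is \emph{convex} if it records the regions cut out by convex open sets $U_1,\dots,U_n$ in some Euclidean space. Such codes model the activity of place cells~\cite{okeefe}, each of which fires when an animal is in a roughly convex part of its environment.

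Convex codes have no local obstructions~\cite{what-makes,no-go}. The converse holds for codes with up to three maximal codewords~\cite{three}, but not in general~\cite{LSW}. Ruys de Perez, Matusevich, and Shiu~\cite{wheels} introduced a further obstruction, the \emph{wheel}, together with a variant called a wheel frame. They proved that these and local obstructions detect every non-convex code on up to $5$ neurons. Jeffs conjectured that a code with up to four maximal codewords is convex if and only if it has no local obstructions and no wheels~\cite[Conjecture~1.1]{four}. Ahmed \emph{et al.}~\cite{four} proved this for $15$ of the $20$ possible nerves of the maximal codewords, and for the minimal codes of one more.

Our first result is a stronger criterion for non-convexity, which we call a \emph{hull obstruction} (Theorem~\ref{thm:hull}). It is stated in terms of the code alone. It covers local obstructions, wheels, and wheel frames (Proposition~\ref{prop:subsume}), as well as Jeffs's sunflower codes~\cite{sunflowers}.

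To show that the new criterion is strictly stronger, we must prove that certain non-convex codes have no wheels. A wheel is defined by a condition on all realizations, and the combinatorial conditions in~\cite{wheels} are only sufficient. A complete criterion is named there as the foremost open question. We give one (Theorem~\ref{thm:wheels}). It settles the conjecture on rims in~\cite{wheels} (Corollary~\ref{cor:rim}) and shows that detecting a wheel is NP-complete (Theorem~\ref{thm:NP}).

Next, we prove that a minimal code with four maximal codewords is convex if and only if it has no hull obstruction, and we list the non-convex ones (Theorem~\ref{thm:four}). The proof uses the theorem on decomposable codes from~\cite{wheels}, which we extend from $6$ neurons to any number (Theorem~\ref{thm:decomposable}). We conclude that wheels, wheel frames, and local obstructions characterize convexity for codes with up to $n$ neurons and $m$ maximal codewords exactly when $n\le5$ or $m\le3$. For minimal codes there is just one further case, $(n,m)=(6,4)$ (Theorem~\ref{thm:range}).

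Section~\ref{sec:prelim} contains background. Hull obstructions appear in Section~\ref{sec:hull}, and wheels are characterized in Section~\ref{sec:wheels}. Sections~\ref{sec:decomp} and~\ref{sec:four} treat decomposable codes and codes with four maximal codewords. Section~\ref{sec:six} concerns codes on $6$ and $7$ neurons, and Section~\ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We mostly follow the notation of~\cite{wheels}. Codewords are written without braces, and maximal codewords are in bold.

\begin{assumption}
Every code contains the empty codeword $\varnothing$.
\end{assumption}

Given open sets $U_1,\dots,U_n\subseteq\R^d$ and a point $x\in\R^d$, let $\cw(x):=\{i\mid x\in U_i\}$. The sets $U_i$ are a \emph{realization} of $\C$ if the image of $\cw$ is $\C$, and the \emph{atom} of $c\in\C$ is $\cw^{-1}(c)$. A code is \emph{convex} if it has a realization by convex sets. The \emph{trunk} of $\sigma\subseteq[n]$ is $\Tk(\sigma):=\{c\in\C\mid\sigma\subseteq c\}$. In every realization,
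\begin{equation}\label{eq:trunk}
U_\sigma~:=~\bigcap_{i\in\sigma}U_i~=~\cw^{-1}(\Tk(\sigma)),
\end{equation}
where $U_\varnothing=\R^d$.

The \emph{neural complex} $\Delta(\C)$ consists of all subsets of codewords. The \emph{link} of a face $\sigma$ of a complex $\Delta$ is $\Lk_\sigma(\Delta):=\{\omega\mid\omega\cap\sigma=\varnothing,\ \omega\cup\sigma\in\Delta\}$. By the nerve lemma, it is homotopy equivalent to the nerve of its facets. A nonempty face is \emph{mandatory} if its link is not contractible. A code has a \emph{local obstruction} if some mandatory face is not a codeword; this is equivalent to the original definition by~\cite[Theorem~1.3]{what-makes}. The \emph{minimal code} $\Cmin(\Delta)$ consists of the facets, the mandatory faces, and $\varnothing$. A \emph{max-intersection face} is an intersection of two or more facets.

\begin{definition}[\cite{wheels}]\label{def:wheel}
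A tuple $\W=(\sigma_1,\sigma_2,\sigma_3,\tau)$ of subsets of $[n]$ is a \emph{wheel} of $\C$ if the following hold in every realization of $\C$:
\begin{description}
\item[W(i)] $U_{\sigma_j}\cap U_{\sigma_k}=U_{\sigma_1}\cap U_{\sigma_2}\cap U_{\sigma_3}\ne\varnothing$ for all $j<k$;
\item[W(ii)] $U_{\sigma_1}\cap U_{\sigma_2}\cap U_{\sigma_3}\cap U_\tau=\varnothing$;
\item[W(iii)] if $U_\tau$ and the three sets $U_{\sigma_j\cup\tau}$ are convex, then some line segment from $U_{\sigma_1\cup\tau}$ to $U_{\sigma_3\cup\tau}$ meets $U_{\sigma_2\cup\tau}$.
\end{description}
A triple $(\sigma_1,\sigma_3,\tau)$ is a \emph{wheel frame} of $\C$ if:
\begin{description}
\item[F(i)] $\sigma_1\cup\sigma_3\in\Delta(\C)$, and $\Tk(\sigma_1\cup\omega)=\Tk(\sigma_3\cup\omega)=\Tk(\sigma_1\cup\sigma_3)$ for each $\omega\subseteq\sigma_1\cup\sigma_3$ with $\omega\not\subseteq\sigma_1$, $\omega\not\subseteq\sigma_3$, and $\omega\cup\tau\in\Delta(\C)$;
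\item[F(ii)] $\sigma_1\cup\sigma_3\cup\tau\notin\Delta(\C)$;
\item[F(iii)] $\sigma_1\cup\tau$ and $\sigma_3\cup\tau$ are faces of $\Delta(\C)$;
\item[F(iv)] $\sigma_1\cap\sigma_3=\varnothing$, and every codeword in $\Tk(\tau)$ meets $\sigma_1\cup\sigma_3$.
\end{description}
In both cases, the $\sigma_j$ are the \emph{spokes} and $\tau$ is the \emph{rim}.
\end{definition}

We will use the following known results.

\begin{proposition}\label{prop:prior}
Let $\C$ be a code.
\begin{enumerate}
\item Every mandatory face that is not a facet is a max-intersection face. If $\C$ is convex, then it has no local obstructions~\cite{what-makes,no-go}.
\item If $\C$ contains all max-intersection faces, then it is convex. If $\C$ is convex and $\C\subseteq\D\subseteq\Delta(\C)$, then $\D$ is convex~\cite[Theorems~1.2 and~1.3]{cruz}.
\item If $\C$ has up to three maximal codewords and no local obstructions, then it is convex~\cite[Theorem~1.1]{three}.
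\item If $\C$ has up to $5$ neurons, no local obstructions, and no wheel frames, then it is convex~\cite[Theorem~3.8]{wheels}.
\item If $\C$ has a wheel frame, then it has one whose rim is a max-intersection face~\cite[Proposition~5.9]{wheels}.
\end{enumerate}
\end{proposition}

As in the method of order-forcing~\cite{order}, we view a set of codewords as a graph in which two codewords are adjacent when one contains the other. Paths, walks, and components refer to this graph. The empty graph counts as connected.

\begin{lemma}\label{lem:paths}
Let $\C$ be a code.
\begin{enumerate}
\item In any realization of $\C$, if $Y\subseteq\R^d$ is connected, then so is $\cw(Y)$.
\item If some trunk of $\C$ is disconnected, then $\C$ has a local obstruction.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $U_i$ are open, so $\cw(y)\supseteq\cw(x)$ for all $y$ near $x$. Hence the components of $\cw(Y)$ pull back to disjoint, relatively open subsets of $Y$.

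(2) Choose $\tau$ maximal such that $\Tk(\tau)$ is disconnected. Then $\tau\notin\C$, as otherwise $\tau$ is adjacent to the rest of its trunk. In particular, $\tau\ne\varnothing$. The trunk is therefore the union of the nonempty connected sets $\Tk(\tau\cup\{i\})$, where $i$ is a vertex of $\Lk_\tau(\Delta(\C))$. Two of these sets meet whenever the two vertices span an edge of the link. So the link is disconnected, and $\tau$ is mandatory.
\end{proof}

\section{Hull obstructions}\label{sec:hull}

Wheels forbid convexity because of a lemma on three convex open sets with equal pairwise intersections~\cite[Lemma~3.2]{LSW}, which Jeffs extended to sunflowers with more petals~\cite[Theorem~1.1]{sunflowers}. The next lemma constrains only the intersections with one distinguished set. The case $k=2$ is due to Liu~\cite[Lemma~4.2]{liu}, who used it to study codes on $5$ neurons. We give a short proof for all $k$.

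\begin{lemma}\label{lem:hull}
Let $M,A_1,\dots,A_k\subseteq\R^d$ be convex open sets such that $A_1\cap M=\dots=A_k\cap M=Z\ne\varnothing$. Then $\conv(A_1\cup\dots\cup A_k)\cap M=Z$.
\end{lemma}

\begin{proof}
Let $p\in M\sm Z$ and $q\in Z$. The segment $(q,p]$ contains a boundary point $z$ of $Z$, and $z\in M\sm Z$. Choose a linear function $\ell$ with $\ell<\ell(z)$ on $Z$. Then $\ell(p)\ge\ell(z)$.

Suppose that $\ell(y)\ge\ell(z)$ for some $y\in A_j$. As $z\in M\sm Z$, we have $z\notin A_j$, but $z$ is in the closure of $A_j$. Hence $(z,y]\subseteq A_j$. The points of this segment near $z$ are in $A_j\cap M=Z$ and satisfy $\ell\ge\ell(z)$, which is a contradiction. So $\ell<\ell(z)$ on every $A_j$, and $p$ is not in the convex hull.
\end{proof}

The lemma identifies atoms that a convex hull must avoid. We record these as follows.

\begin{definition}\label{def:hull}
Let $N$ be a nonempty set of codewords of $\C$. A nonempty codeword $c$ is \emph{blocked from $N$} if there are sets $\mu\subseteq c$ and $\sigma_e\subseteq e$, for $e\in N$, such that the trunks $\Tk(\mu\cup\sigma_e)$ are all equal to one nonempty set $K$, and $c\notin K$. Let $\Hull(N)$ be the set of codewords that are not blocked from $N$.

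We call $N$ a \emph{hull obstruction} if every code $\D$ with $N\subseteq\D\subseteq\Hull(N)$ has a local obstruction.
\end{definition}

A codeword $e\in N$ that contains $\mu$ lies in $\Tk(\mu\cup\sigma_e)$, so $N\subseteq\Hull(N)$. In particular, $N=\C$ is a hull obstruction exactly when $\C$ has a local obstruction.

\begin{theorem}[Hull obstructions forbid convexity]\label{thm:hull}
Let $\C$ be a convex code. For every nonempty $N\subseteq\C$, there is a convex code $\D$ with $N\subseteq\D\subseteq\Hull(N)$. Consequently, a code with a hull obstruction is non-convex.
\end{theorem}

\begin{proof}
Take a convex realization of $\C$, and let $X$ be the convex hull of $\bigcup_{e\in N}U_e$. This set is open. The sets $U_i\cap X$ form a convex realization of $\D:=\cw(X)\cup\{\varnothing\}$, and $N\subseteq\D$.

Suppose that $x\in X$ and that $\cw(x)$ is blocked from $N$ by way of $\mu$, $\sigma_e$, and $K$. By~\eqref{eq:trunk}, we have $U_{\sigma_e}\cap U_\mu=\cw^{-1}(K)\ne\varnothing$ for all $e\in N$. The point $x$ lies in $U_\mu$. It also lies in the convex hull of the sets $U_{\sigma_e}$, because $U_e\subseteq U_{\sigma_e}$. Lemma~\ref{lem:hull} now gives $\cw(x)\in K$, a contradiction. Thus $\D\subseteq\Hull(N)$. The last assertion follows from Proposition~\ref{prop:prior}(1).
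\end{proof}

Lemma~\ref{lem:paths}(2), applied to each $\D$, gives a convenient test.

\begin{lemma}\label{lem:test}
If $e,e'\in\Tk(\tau)$ are not joined by a path in $\Tk(\tau)\cap\Hull(\{e,e'\})$, then $\{e,e'\}$ is a hull obstruction.
\end{lemma}

\begin{example}[Two codes on $6$ neurons]\label{ex:six}
Consider
\begin{align*}
\E_1&=\{\mathbf{1236},\mathbf{135},\mathbf{234},\mathbf{456},13,23,45,4,5,6,\varnothing\},\\
\E_2&=\{\mathbf{1236},\mathbf{135},\mathbf{234},\mathbf{456},\mathbf{145},13,15,23,45,4,6,\varnothing\}.
\end{align*}
In both codes, $\Tk(56)=\Tk(46)=\{456\}$. Taking $\mu=6$, we see that $1236$ is blocked from $\{135,234\}$. In both codes, $\Tk(3)$ is the path $135,\,13,\,1236,\,23,\,234$. So both are non-convex by Lemma~\ref{lem:test} and Theorem~\ref{thm:hull}. We show in Section~\ref{sec:six} that neither has a local obstruction, a wheel, or a wheel frame.
\end{example}

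\begin{example}[Sunflower codes]\label{ex:sunflower}
For $m\ge2$, Jeffs's non-convex code $\C_m$~\cite[Definition~4.1]{sunflowers} has maximal codewords
\[
G_i=([m+1]\sm\{i\})\cup\{m+1+i\}\ \ (i\in[m]),\qquad G=[m+1]\cup\{2m+2\},\qquad H=\{m+2,\dots,2m+2\}.
\]
Its other codewords are $\varnothing$, the one-element subsets of $H$, and the sets $\sigma\cup\{m+1\}$ with $\varnothing\ne\sigma\subsetneq[m]$. (The code $\E_1$ is $\C_2\cup\{45\}$.)

The codeword $G$ is blocked from $N=\{G_1,\dots,G_m\}$: take $\mu=\{2m+2\}$, $\sigma_{G_i}=\{m+1+i\}$, and $K=\{H\}$. So, if $N\subseteq\D\subseteq\Hull(N)$, then the link of the non-codeword $\{m+1\}$ in $\Delta(\D)$ has facets $G_i\sm\{m+1\}$. Their nerve is the boundary of a simplex, and hence $N$ is a hull obstruction.
\end{example}

\section{A characterization of wheels}\label{sec:wheels}

\subsection{The criterion}
For a tuple $\W=(\sigma_1,\sigma_2,\sigma_3,\tau)$, we write
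\[
P:=\Tk(\tau)\qquad\text{and}\qquad P_j:=\Tk(\sigma_j\cup\tau)\quad\text{for } j=1,2,3.
\]

\begin{theorem}[Characterization of wheels]\label{thm:wheels}
A tuple $\W$ is a wheel of $\C$ if and only if it satisfies the following:
\begin{description}
\item[T(i)] $\Tk(\sigma_j\cup\sigma_k)=\Tk(\sigma_1\cup\sigma_2\cup\sigma_3)\ne\varnothing$ for all $j<k$;
\item[T(ii)] $\sigma_1\cup\sigma_2\cup\sigma_3\cup\tau\notin\Delta(\C)$;
\item[T(iii)] either {\rm(a)} one of $P,P_1,P_2,P_3$ is disconnected, or {\rm(b)} $P_1$ and $P_3$ are nonempty and every path in $P$ from $P_1$ to $P_3$ meets $P_2$.
\end{description}
\end{theorem}

\begin{proof}
By~\eqref{eq:trunk}, conditions W(i) and W(ii) are equivalent to T(i) and T(ii), as was noted in~\cite[Proposition~4.3]{wheels}. Assume that they hold. Then $\tau\ne\varnothing$ and the $P_j$ are pairwise disjoint. Any codeword that contains an element of $P_j$ is in $P_j$, so no edge joins two different $P_j$.

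Suppose that T(iii) holds, and consider a realization in which $U_\tau$ and the $U_{\sigma_j\cup\tau}$ are convex. Lemma~\ref{lem:paths}(1) rules out (a), so (b) holds. Let $L$ be a segment from $U_{\sigma_1\cup\tau}$ to $U_{\sigma_3\cup\tau}$. Then $\cw(L)$ is a connected subset of $P$ that meets $P_1$ and $P_3$. It therefore meets $P_2$, which proves W(iii).

Now suppose that T(iii) fails. We construct a realization that violates W(iii). If $P=\varnothing$, then any realization will do, so assume $P\ne\varnothing$. Let $Q:=P\sm(P_1\cup P_2\cup P_3)$.

We first choose a walk $c_1,\dots,c_r$ in $P$ with two properties:
\begin{itemize}
\item for each $j$, the terms in $P_j$ form a block of consecutive terms that includes all of $P_j$;
\item if all three $P_j$ are nonempty, then the block of $P_2$ is not the middle one.
\end{itemize}
Recall that $P$ and the $P_j$ are connected. If every $P_j$ is empty, take a walk through all of $P$. If exactly one is nonempty, take a walk through that set. If exactly two are nonempty, connect walks through these two sets by a shortest path between them; its interior lies in $Q$. If all three are nonempty, then, since (b) fails, some path from $P_1$ to $P_3$ has its interior in $Q$. A shortest path from $P_2$ to $P_1\cup P_3$ also has its interior in $Q$, and by symmetry we may assume that it ends in $P_1$. These two paths connect walks through $P_2$, $P_1$, and $P_3$, in this order.

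Next, we label each point of $\R^2$ by a codeword. Cut the open unit disk $D$ by vertical lines into $r$ pieces, labeled $c_1,\dots,c_r$ from left to right. Each dividing segment gets the smaller of its two neighboring labels.

If some $P_j$ is nonempty, we also insert each component $Q'$ of $Q$, as follows. As $P$ is connected, some $q\in Q'$ is adjacent to a codeword $c_t\in P_1\cup P_2\cup P_3$, and necessarily $q\subseteq c_t$. Choose a closed half-plane whose intersection with $D$ is a small cap, with closure strictly between the vertical lines that bound the $t$-th piece. Take the caps for different components to have disjoint closures. Cut the cap by lines parallel to its chord, and relabel the parts along a walk through all of $Q'$ that starts at $q$. The chord gets the label $q$, and each dividing segment again gets the smaller neighboring label.

Finally, each nonempty codeword outside $P$ labels its own open disk, far from $D$ and from the other disks. All remaining points get the label $\varnothing$.

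Every codeword is now a label, and every point has a neighborhood in which all labels contain its own. So the sets $U_i:=\{x\mid i\text{ is in the label of }x\}$ are open and realize $\C$. We have $U_\tau=D$. If $P_j\ne\varnothing$, then $U_{\sigma_j\cup\tau}$ is the intersection of $D$ with the open vertical strip of the block of $P_j$, with finitely many closed half-planes removed. Thus the hypothesis of W(iii) holds. The conclusion fails, because either some $U_{\sigma_j\cup\tau}$ is empty, or the strip of $P_2$ lies to one side of both other strips.
\end{proof}

We can now compare the earlier obstructions with the new one.

\begin{proposition}[Wheels and wheel frames give hull obstructions]\label{prop:subsume}
A code with a local obstruction, a wheel, or a wheel frame has a hull obstruction. Moreover, the rim of a wheel frame is never a codeword.
\end{proposition}

\begin{proof}
Local obstructions were treated after Definition~\ref{def:hull}. Let $\W$ be a wheel. In case (a) of T(iii), there is a local obstruction by Lemma~\ref{lem:paths}(2). In case (b), choose $e_1\in P_1$ and $e_3\in P_3$. By T(i) and T(ii), every codeword in $P_2$ is blocked from $\{e_1,e_3\}$, with $\mu=\sigma_2$ and $\sigma_{e_j}=\sigma_j$. So Lemma~\ref{lem:test} applies.

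Now let $(\sigma_1,\sigma_3,\tau)$ be a wheel frame. By F(ii) and F(iii), the spokes are nonempty, and we can choose $e_j\in\Tk(\sigma_j\cup\tau)$ for $j=1,3$. Suppose that $c\in\Tk(\tau)$ contains neurons $i_1\in\sigma_1$ and $i_3\in\sigma_3$. Conditions F(i), with $\omega=\{i_1,i_3\}$, and F(ii) show that $c$ is blocked from $\{e_1,e_3\}$, with $\mu=\omega$. Hence, by F(iv), each unblocked codeword in $\Tk(\tau)$ meets exactly one spoke, and adjacent ones meet the same spoke. So no path of unblocked codewords in $\Tk(\tau)$ joins $e_1$ to $e_3$, and Lemma~\ref{lem:test} applies. Finally, $\tau\subseteq e_1\cap e_3$ meets neither spoke, so $\tau\notin\C$ by F(iv).
\end{proof}

\subsection{Rims}
Conjecture~5.10 of~\cite{wheels} asserts that (i) the rim of a wheel is never a codeword, and (ii) a code with a wheel has a wheel whose rim is a max-intersection face. Part (ii) is true, and part (i) is true in the absence of local obstructions.

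\begin{corollary}[Rims of wheels]\label{cor:rim}
Let $\W$ be a wheel of $\C$.
\begin{enumerate}
\item There are distinct facets $F,F'$ such that $(\sigma_1,\sigma_2,\sigma_3,F\cap F')$ is a wheel of $\C$.
\item If $\C$ has no local obstructions, then the $P_j$ are nonempty and pairwise disjoint, $P\sm P_2$ is disconnected, and $\tau\notin\C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) In case (a), choose facets $F,F'$ in different components of a disconnected set among $P,P_1,P_2,P_3$. Then $\Tk(F\cap F')$ is a subset of that set and contains $F$ and $F'$, so it is disconnected. In case (b), choose facets $F\in P_1$ and $F'\in P_3$. Paths in $\Tk(F\cap F')$ are paths in $P$, so (b) is inherited. In both cases $\tau\subseteq F\cap F'$, so T(ii) still holds, and T(i) is unchanged.

(2) By Lemma~\ref{lem:paths}(2), all trunks are connected. So (b) holds, $P_2\ne\varnothing$, and $P\sm P_2$ is disconnected. If $\tau\in\C$, then $\tau$ is adjacent to the rest of $P$, so $\tau\in P_2$. This gives $P_2=P$, which is impossible because $P_1$ is nonempty and disjoint from $P_2$.
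\end{proof}

\begin{example}[A rim that is a codeword]
Part (i) of the conjecture fails in general. In the code $\{\mathbf{123},\mathbf{145},\mathbf{146},\mathbf{24},\mathbf{34},4,\varnothing\}$, the tuple $(1,2,3,4)$ satisfies T(i) and T(ii), and $P_1=\{145,146\}$ is disconnected. So it is a wheel, although its rim $4$ is a codeword.
\end{example}

\begin{example}[Sunflower codes, continued]
It was expected in~\cite[Remark~3.6]{wheels} that $\C_m$ has no wheels for $m\ge3$. We confirm this. The only max-intersection face missing from $\C_m$ is $\{m+1\}$, and $\C_m$ has no local obstructions~\cite{sunflowers}. By Corollary~\ref{cor:rim}, it suffices to consider $\tau=\{m+1\}$. The spokes then lie in $H$, and $P_2$ must consist of a single maximal codeword. However, the non-maximal codewords in $P$ form a connected set when $m\ge3$, and each maximal codeword in $P$ contains one of them. So $P\sm P_2$ is connected, and there is no wheel.
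\end{example}

\subsection{The complexity of detecting wheels}
Deciding convexity is NP-hard~\cite{matroids}, and it was asked in~\cite[\S9]{wheels} whether detecting wheels is too.

\begin{theorem}\label{thm:NP}
Deciding whether a code, given as a list of codewords, has a wheel is NP-complete. This remains so for codes with four maximal codewords and no local obstructions.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:wheels} tests a given tuple in polynomial time, so the problem is in NP. We reduce from satisfiability. Consider a nonempty family of nonempty clauses, each viewed as a subset of the set of literals $\Lambda=\{z_1,\bar z_1,\dots,z_k,\bar z_k\}$. The neurons are $1,\dots,5$, the literals, and $q_1,\dots,q_k$. Let $\C$ consist of:
\begin{itemize}
\item the maximal codewords $135$, $234$, $B=123\cup\Lambda\cup\{q_1,\dots,q_k\}$, and $H=45\cup\Lambda$;
\item the codewords $13$, $23$, $4$, $5$, $\Lambda$, and $\varnothing$;
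\item for each $j$, the codewords $\{3,q_j\}$, $e_j=\{1,3,q_j\}\cup(\Lambda\sm\{z_j\})$, and $\bar e_j=\{2,3,q_j\}\cup(\Lambda\sm\{\bar z_j\})$;
\item for each clause $\kappa$, the codeword $\{5\}\cup(\Lambda\sm\kappa)$.
\end{itemize}
The only missing max-intersection face is $3$. The nerve of the facets of its link is a path, so $\C$ has no local obstructions.

By Corollary~\ref{cor:rim}, if $\C$ has a wheel, then it has one with rim $3$. Its spokes lie in $H$. As the $P_j$ are nonempty and disjoint, the spokes are $4$, $5$, and a nonempty set $\mu\subseteq\Lambda$. Deleting $135$ or $234$ does not disconnect $\Tk(3)$, so $\sigma_2=\mu$. Thus $\C$ has a wheel if and only if $(5,\mu,4,3)$ is a wheel for some nonempty $\mu\subseteq\Lambda$.

For this tuple, T(ii) holds, and $\Tk(45)=\Tk(4\cup\mu)=\{H\}$. So T(i) holds exactly when $\mu$ meets every clause. Next, $B\in P_2$, and $\Tk(3)\sm\{B\}$ is the union of the $k$ paths
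\[
135,\quad 13,\quad e_j,\quad \{3,q_j\},\quad \bar e_j,\quad 23,\quad 234.
\]
So T(iii) holds exactly when, for each $j$, we have $\mu\subseteq e_j$ or $\mu\subseteq\bar e_j$. This says that $\mu$ contains no pair $z_j,\bar z_j$. A set $\mu$ with both properties exists if and only if the clauses are satisfiable.
\end{proof}

\section{Decomposable codes}\label{sec:decomp}

A code $\C$ is \emph{decomposable}~\cite{wheels} if there are disjoint sets $\varphi,\psi\subsetneq[n]$, with $\varphi\ne\varnothing$ and $\psi\in\C$, such that $c\sm\varphi=\psi$ for every codeword $c$ that meets $\varphi$. The \emph{embedded code} is $\{c\cap\varphi\mid c\in\C\}$, and the \emph{ambient code} is $\{c\sm\varphi\mid c\in\C\}$. The next result was proved for $n\le6$ in~\cite[Theorem~6.6]{wheels}, where the general case was left open. The first step of our proof adapts the slicing construction that Cruz \emph{et al.}~\cite{cruz} used for monotonicity.

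\begin{theorem}\label{thm:decomposable}
A decomposable code on any number of neurons is convex if and only if its embedded and ambient codes are convex.
\end{theorem}

\begin{proof}
The forward implication follows by discarding sets from a realization. Conversely, let $\{U_i\}_{i\notin\varphi}$ be a convex realization of the ambient code in $\R^d$, translated so that $\cw(0)=\psi$. Let $B$ be an open ball about $0$ that meets every atom, and choose $\varepsilon\in(0,1)$ with $\varepsilon B\subseteq U_\psi$. Consider the open convex cone $X=\{(x,t)\mid 0<t<1,\ x\in tB\}$, and set
\[
V_i=\{(x,t)\in X\mid x\in U_i\}\ \text{ for } i\in\psi,\qquad
V_i=\{(x,t)\in X\mid x\in U_i,\ t>\varepsilon\}\ \text{ for } i\notin\varphi\cup\psi.
\]
The codeword at $(x,t)\in X$ is $\cw(x)$ if $t>\varepsilon$, and $\psi$ otherwise. So the $V_i$ are a convex realization of the ambient code in which the atom of $\psi$ has nonempty interior.

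Take a convex realization of the embedded code. After multiplying by Euclidean spaces, we may assume that the two realizations have the same dimension. Intersect the sets of the embedded realization with a ball that meets all their atoms, and then scale and translate them into a small ball inside the atom of $\psi$. Together with the $V_i$, they realize $\C$.
\end{proof}

\section{Codes with four maximal codewords}\label{sec:four}

In this section, $\Delta$ has exactly four facets, indexed by $\Omega=\{a,b,c,d\}$. For nonempty $S\subseteq\Omega$, let $F_S$ be the intersection of the facets $F_s$ with $s\in S$. We call $S$ \emph{closed} if no other facet contains $F_S$. Singletons and $\Omega$ are closed, and so is any nonempty intersection of closed sets. For closed $S$, we have $F_S\subseteq F_T$ if and only if $T\subseteq S$. In particular, $F_S\ne\varnothing$ for closed $S\ne\Omega$.

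For a closed set $S$ with $|S|\ge2$, let $\Gamma_S$ be the simplicial complex generated by the closed proper subsets of $S$. This is the nerve of the facets of $\Lk_{F_S}(\Delta)$. We call $S$ \emph{optional} if $F_S\ne\varnothing$ and $\Gamma_S$ is contractible. A pair is never optional, and a closed triple is optional exactly when it contains two closed pairs but not three. By Proposition~\ref{prop:prior}(1),
\[
\Cmin(\Delta)=\{F_S\mid S\text{ is closed and not optional}\}\cup\{\varnothing\}.
\]
In this code, for closed sets $S,S'\ne\Omega$, we have
\begin{equation}\label{eq:closed}
\Tk(F_S\cup F_{S'})=\{F_T\mid T\subseteq S\cap S'\text{ is closed and not optional}\}.
\end{equation}

\begin{definition}
We say that $\Delta$ has one of the following types if the stated condition holds for some labeling of the facets.
\begin{description}
\item[Type I] $abc$, $ab$, $bc$, $ad$, $bd$, and $cd$ are closed, but $ac$ is not.
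\item[Type II] $F_\Omega\ne\varnothing$, and $acd$ is the only nonempty set that is not closed.
\item[Type III] $F_\Omega\ne\varnothing$, and $cd$, $acd$, and $bcd$ are the only nonempty sets that are not closed.
\end{description}
\end{definition}

The non-convex code of~\cite{LSW} has type I, as do the non-convex minimal codes found in~\cite{four}.

\begin{theorem}[Four maximal codewords]\label{thm:four}
For a complex $\Delta$ with four facets, the following are equivalent:
\begin{enumerate}
\item every code with neural complex $\Delta$ and no local obstructions is convex;
\item $\Cmin(\Delta)$ is convex;
\item $\Cmin(\Delta)$ has no hull obstruction;
\item $\Delta$ is not of type I, II, or III.
\end{enumerate}
In type I, the code $\Cmin(\Delta)$ has a wheel. In types II and III, it has no wheel and no wheel frame, and $\Delta$ has at least $7$ vertices.
\end{theorem}

The proof needs one lemma. We call $s\in\Omega$ a \emph{leaf} if some $t\ne s$ belongs to every closed set that properly contains $\{s\}$.

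\begin{lemma}\label{lem:leaf}
If there is a leaf, then $\Cmin(\Delta)$ is convex.
\end{lemma}

\begin{proof}
Say $s=a$ and $t=b$. Then $F_a$ meets each other facet in a subset of $\psi:=F_{ab}$. The link of $\psi$ is disconnected, so $\psi\in\Cmin(\Delta)$. Let $\C':=\Cmin(\Delta)\sm\{F_a\}$, a code with maximal codewords $F_b,F_c,F_d$.

Let $\sigma\in\Delta(\C')\sm\C'$, so that $\Lk_\sigma(\Delta)$ is contractible. If $\sigma\not\subseteq F_a$, then its links in $\Delta$ and $\Delta(\C')$ agree. Otherwise $\sigma\subsetneq\psi$, and the first link is obtained from the second by attaching the simplex $F_a\sm\sigma$ along its nonempty face $\psi\sm\sigma$. This preserves the homotopy type. So $\C'$ has no local obstructions, and it is convex by Proposition~\ref{prop:prior}(3).

Finally, $\Cmin(\Delta)$ is decomposable with $\varphi=F_a\sm\psi$. The ambient code is $\C'$ and the embedded code is $\{\varphi,\varnothing\}$, so Theorem~\ref{thm:decomposable} applies.
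\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Statements (1) and (2) are equivalent by Proposition~\ref{prop:prior}(2), and (2)$\Rightarrow$(3) is Theorem~\ref{thm:hull}.

\smallskip
(3)$\Rightarrow$(4). We find a hull obstruction in each type.

In type I, consider the tuple $(F_{ad},F_{bd},F_{cd},F_{abc})$. By~\eqref{eq:closed}, the union of any two spokes has trunk $\{F_d\}$, so T(i) and T(ii) hold. As $abc$ is optional, $P$ is the path $F_a,F_{ab},F_b,F_{bc},F_c$. The sets $P_1,P_2,P_3$ are $\{F_a\},\{F_b\},\{F_c\}$. So the tuple is a wheel by Theorem~\ref{thm:wheels}, and Proposition~\ref{prop:subsume} applies.

In types II and III, every pair inside a closed triple is closed, and $\Gamma_\Omega$ is a cone with apex $b$. So $\Omega$ is the only optional set.

In type II, let $N=\{F_a,F_c,F_d\}$. The trunks of $F_{bd}\cup F_{ad}$ and $F_{bd}\cup F_{cd}$ both equal $\{F_d\}$. Each member of $N$ contains $F_{ad}$ or $F_{cd}$, so $F_b$ is blocked from $N$, with $\mu=F_{bd}$. Hence any code $\D$ with $N\subseteq\D\subseteq\Hull(N)$ has maximal codewords $F_a,F_c,F_d$. Their common intersection is the non-codeword $F_\Omega$, and their pairwise intersections are strictly larger. So the link of $F_\Omega$ in $\Delta(\D)$ is homotopy equivalent to a circle, and $N$ is a hull obstruction.

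In type III, let $N=\{F_c,F_d\}$ and $\mu=F_{ab}$. The sets $F_{ac}\subseteq F_c$ and $F_{ad}\subseteq F_d$ give $K=\{F_a\}$, which blocks $F_{ab}$ and $F_b$. The sets $F_{bc}$ and $F_{bd}$ give $K=\{F_b\}$, which blocks $F_a$. Each remaining codeword $F_S$ in $\Tk(F_\Omega)$ has exactly one of $c,d$ in $S$, and adjacent codewords have the same one. So $N$ is a hull obstruction by Lemma~\ref{lem:test}.

\smallskip
(4)$\Rightarrow$(2). By Lemma~\ref{lem:leaf}, we may assume that there is no leaf.

\emph{Case 1: some triple is optional.} Say $abc$, $ab$, and $bc$ are closed and $ac$ is not. Then every closed set that contains $a$ and $c$ contains $b$. As $a$ and $c$ are not leaves, it follows that $ad$ and $cd$ are closed. Type I is excluded, so $bd$ is not closed. Hence $abd$ and $bcd$ are not both closed, and by symmetry we may assume that $bcd$ is not.

The closed sets of size at least two are now $ab$, $bc$, $cd$, $ad$, $abc$, $\Omega$, and possibly $abd$. The closed triples are optional. The complex $\Gamma_\Omega$ is homotopy equivalent to a circle, so $\Omega$ is not optional.

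Label the center of an open disk by $\Omega$, and label the other points according to their polar angle in degrees:
\[
\begin{array}{cccccccc}
a&ab&b&bc&c&cd&d&ad\\ \hline
(0,20)&[20,40]&(40,60)&[60,140]&(140,160)&[160,260]&(260,280)&[280,360]
\end{array}
\]
For each closed $S\ne\Omega$, the points with label contained in $S$ form an open sector of angle at most $160$ degrees. For a neuron $i$, the set $S_i:=\{s\mid i\in F_s\}$ is closed or empty. Let $U_i$ be the set of points with label contained in $S_i$; it is convex and open. A point with label $T$ has codeword $F_T$, and points outside the disk have codeword $\varnothing$. So these sets realize $\Cmin(\Delta)$.

\emph{Case 2: no triple is optional.} We claim that $\Omega$ is not optional either, so that Proposition~\ref{prop:prior}(2) applies. Suppose that it is. Then $\Gamma_\Omega$ is contractible, so at most three triples are closed.
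\begin{itemize}
\item Suppose that $abc$, $abd$, and $bcd$ are closed. Then so are $ab$, $bc$, and $bd$. As no triple is optional, all pairs are closed. This is type II.
\item Suppose that $abc$ and $abd$ are the only closed triples. Then $ab$ is closed, and contractibility implies that $cd$ is not. As $c$ is not a leaf, $ac$ or $bc$ is closed. Hence both are, since $abc$ is not optional. Likewise $ad$ and $bd$ are closed. This is type III.
\item Suppose that at most one triple is closed. Then $\Gamma_\Omega$ is a tree, or a filled triangle with a pendant edge. A vertex of degree one is a leaf.
\end{itemize}
Each possibility has been excluded, which proves the claim.

\smallskip
It remains to prove the last sentence of the theorem. In types II and III, the only missing max-intersection face is $F_\Omega$. It lies in every facet, so as a rim it violates T(ii) and F(ii). By Corollary~\ref{cor:rim} and Propositions~\ref{prop:prior}(5) and~\ref{prop:subsume}, there is no wheel and no wheel frame.

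Finally, each closed set $S$ in these types is the intersection of the sets $S_i$ with $i\in F_S$. So, if $S$ is not an intersection of strictly larger closed sets, then $S=S_i$ for some neuron $i$. This applies to $\Omega,abc,abd,bcd,ac,ad,cd$ in type II, and to $\Omega,abc,abd,ac,ad,bc,bd$ in type III. Hence there are at least $7$ vertices.
\end{proof}

\begin{example}[A code of type III]\label{ex:seven}
The facets $F_a=12345$, $F_b=12367$, $F_c=1246$, and $F_d=1357$ define a complex of type III. Its minimal code is
\[
\E_3=\{\mathbf{12345},\mathbf{12367},\mathbf{1246},\mathbf{1357},123,124,126,135,137,12,13,\varnothing\}.
\]
This code is non-convex and has no local obstruction, wheel, or wheel frame.
\end{example}

\section{Codes on 6 and 7 neurons}\label{sec:six}

A computation in~\cite[\S7]{wheels} shows that wheels and local obstructions characterize convexity for minimal codes on $6$ neurons with up to four maximal codewords. It is asked there whether this extends to non-minimal codes or to more neurons. Neither extension holds, and the exact range is as follows.

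\begin{theorem}[The range in which wheels suffice]\label{thm:range}
For positive integers $n$ and $m$, consider this statement: every code with up to $n$ neurons and up to $m$ maximal codewords that has no local obstruction, no wheel, and no wheel frame is convex.
\begin{enumerate}
\item The statement is true if and only if $n\le5$ or $m\le3$.
\item Its restriction to minimal codes is true if and only if $n\le5$, or $m\le3$, or $(n,m)=(6,4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The positive assertions follow from Proposition~\ref{prop:prior}(3)--(4) and Theorem~\ref{thm:four}. Example~\ref{ex:seven} refutes the restricted statement for $n\ge7$ and $m\ge4$. For the other cases we use the non-convex codes of Example~\ref{ex:six}: the code $\E_1$ for $(n,m)=(6,4)$, and the code $\E_2$ for minimal codes with $(n,m)=(6,5)$.

The only max-intersection face missing from $\E_1$ is $3$, and those missing from $\E_2$ are $1$, $3$, and $5$. In each case the link has three facets whose nerve is a path. So neither code has a local obstruction. The non-maximal, nonempty codewords $13,15,23,45,4,6$ of $\E_2$ have disconnected links, so $\E_2$ is minimal.

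By Corollary~\ref{cor:rim} and Propositions~\ref{prop:prior}(5) and~\ref{prop:subsume}, we need only rule out wheels and wheel frames whose rim $\tau$ is one of these missing faces. In either case, the spokes lie in a common facet $G$ that does not contain $\tau$.

Consider a wheel. Exactly three facets contain $\tau$, and the $P_j$ are nonempty and disjoint. So each of these facets contains a spoke that lies in neither of the other two.
\begin{itemize}
\item If $\tau=3$, the facets are $135$, $1236$, and $234$. The spoke in $1236$ contains $6$ or $12$, so $G=456$. The spokes are then $4$, $5$, and $6$. But $45$ is a codeword, so T(i) fails.
\item If $\tau=1$, the facets are $145$, $135$, and $1236$. The spoke in $135$ contains $35$, which lies in no other facet. So there is no $G$.
\item If $\tau=5$, the facets are $135$, $145$, and $456$. The spoke in $145$ contains $14$, which lies in no other facet. Again there is no $G$.
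\end{itemize}

Now consider a wheel frame. By F(iv), every codeword that contains $\tau$ meets $G$. If $\tau=3$, then $G$ is $456$ or $145$, and both miss $23$. If $\tau=1$, then $G$ is $234$ or $456$, which miss $15$ and $13$, respectively. If $\tau=5$, then $G$ is $1236$ or $234$, which miss $45$ and $15$, respectively. So there is no wheel frame.
\end{proof}

In particular, $\E_1$ is a counterexample to Jeffs's conjecture on $6$ neurons, and $\E_3$ shows that the conjecture also fails for minimal codes.

\section{Discussion}\label{sec:discussion}

Wheels can now be recognized from the code alone, and we know the range in which they and local obstructions decide convexity. Hull obstructions decide convexity throughout that range, and also for all minimal codes with four maximal codewords.

We have not classified all convex codes on $6$ neurons, and we do not claim that hull obstructions suffice for that task. For four maximal codewords, Theorem~\ref{thm:four} reduces the $6$-neuron problem to the non-minimal codes of type I. For more maximal codewords, a natural next step is to search for hull obstructions among the codes left unresolved in~\cite[Table~1]{wheels}.

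Finally, Theorem~\ref{thm:hull} produces a subcode that is convex, whereas we have used only that it has no local obstructions. The theorem can therefore be applied again to this subcode. It would be interesting to know how many further non-convex codes this iteration detects.

\begin{thebibliography}{99}

\bibitem{four}
{\sc S.~Ahmed, N.~Crepeau, G.~Flores, O.~Isekenegbe, D.~Perez, and A.~Shiu}, {\em Convexity of neural codes with four maximal codewords}, Preprint, {\tt arXiv:2510.20323} (2025).

\bibitem{cruz}
{\sc J.~Cruz, C.~Giusti, V.~Itskov, and B.~Kronholm}, {\em On open and closed convex codes}, Discrete Comput.\ Geom., 61 (2019), pp.~247--270.

\bibitem{what-makes}
{\sc C.~Curto, E.~Gross, J.~Jeffries, K.~Morrison, M.~Omar, Z.~Rosen, A.~Shiu, and N.~Youngs}, {\em What makes a neural code convex?}, SIAM J.\ Appl.\ Algebra Geom., 1 (2017), pp.~222--238.

\bibitem{no-go}
{\sc C.~Giusti and V.~Itskov}, {\em A no-go theorem for one-layer feedforward networks}, Neural Comput., 26 (2014), pp.~2527--2540.

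\bibitem{sunflowers}
{\sc R.~A. Jeffs}, {\em Sunflowers of convex open sets}, Adv.\ Appl.\ Math., 111 (2019), 101935.

\bibitem{order}
{\sc R.~A. Jeffs, C.~Lienkaemper, and N.~Youngs}, {\em Order-forcing in neural codes}, Preprint, {\tt arXiv:2011.03572} (2020).

\bibitem{three}
{\sc K.~Johnston, A.~Shiu, and C.~Spinner}, {\em Neural codes with three maximal codewords: convexity and minimal embedding dimension}, Involve, 15 (2022), pp.~333--343.

\bibitem{matroids}
{\sc A.~B. Kunin, C.~Lienkaemper, and Z.~Rosen}, {\em Oriented matroids and combinatorial neural codes}, Comb.\ Theory, 3 (2023), \#14.

\bibitem{LSW}
{\sc C.~Lienkaemper, A.~Shiu, and Z.~Woodstock}, {\em Obstructions to convexity in neural codes}, Adv.\ Appl.\ Math., 85 (2017), pp.~31--59.

\bibitem{liu}
{\sc W.~Liu}, {\em Sharp threshold for non-monotonicity of closed convexity and locally good non-convex neural codes}, Preprint, {\tt arXiv:2612.03391} (2026).

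\bibitem{okeefe}
{\sc J.~O'Keefe and J.~Dostrovsky}, {\em The hippocampus as a spatial map. Preliminary evidence from unit activity in the freely-moving rat}, Brain Res., 34 (1971), pp.~171--175.

\bibitem{wheels}
{\sc A.~Ruys de Perez, L.~F. Matusevich, and A.~Shiu}, {\em Wheels: A new criterion for non-convexity of neural codes}, Adv.\ Appl.\ Math., 150 (2023), 102567; {\tt arXiv:2108.04995}.

\end{thebibliography}

\end{document}
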